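\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\tr{\mathop{\rm tr}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\diag{\mathop{\rm diag}}
\def\cO{{\cal O}}
\def\br{\langle\xi\rangle}

\begin{document}

\begin{center}
{\Large\bf Interaction of $N$ Ultrashort Solitons up to the Algebraic Limit:

\medskip
the Complex Toda Chain and Beyond}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study trains of $N$ solitons of the modified nonlinear Schr\"odinger equation (MNSE) with close eigenvalues. We prove that in every radiationless train the solitons are located at the real poles of a singular solution of the \emph{defocusing} nonlinear Schr\"odinger equation, and that their phases are given by the residues. The error estimate is uniform in time and in the decay rate $\nu$ of the soliton tails, down to the algebraic solitons with $\nu=0$. Multiple eigenvalues and collisions are allowed. When the spacing $r$ satisfies $\nu r\gg1$, we prove that the poles follow the complex Toda chain (CTC), which was derived formally by Gerdjikov, Doktorov and Yang. There are also well separated trains with $\nu r\lesssim1$. The CTC fails for them, while the pole model remains valid. For two solitons we give the law which joins these regimes in closed form.
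\end{abstract}

\section{Introduction}

Pulses in a soliton fiber line travel in trains, i.e., in ordered sequences of separated solitons with close amplitudes and velocities. For the nonlinear Schr\"odinger equation (NSE), Karpman and Solov'ev~\cite{KS} reduced the interaction of two such pulses to ordinary differential equations. The extension of their method to $N$ pulses leads to the complex Toda chain (CTC)~\cite{G1,G2}. For subpicosecond pulses one uses instead the modified NSE (MNSE)
\begin{equation}\label{mnse}
iu_t+\tfrac12u_{xx}+i\alpha(|u|^2u)_x+|u|^2u=0,\qquad\alpha>0,
\end{equation}
which is integrable by means of a quadratic bundle~\cite{KN,GI}.

Gerdjikov, Doktorov and Yang~\cite{GDY} applied the Karpman--Solov'ev method to (\ref{mnse}). They arrived again at the CTC and took this as evidence of its universality. The same chain was then found for the massive Thirring model~\cite{Sh}. These derivations are formal and give no error estimate. They also assume that the spacing $r$ is large compared with the decay length $1/\nu$ of the tails, and that the spread of the eigenvalues is small compared with $\nu$. For the NSE the condition $\nu r\gg1$ only says that the pulses are separated. The MNSE soliton, however, has two lengths. As $\nu\to0$ its core keeps a finite width and its tails become algebraic. Thus there are trains of well separated pulses which lie outside the theory of~\cite{GDY}.

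Rigorous results are available for related problems. They include the interaction law for two NSE solitons~\cite{HL}, the Toda dynamics of kink clusters~\cite{JL}, and the structure and stability of NSE multisolitons with close eigenvalues~\cite{KT}. For the derivative NSE, which is equivalent to (\ref{mnse}), stability is known for solitons with sufficiently different speeds~\cite{LW} and for one algebraic soliton~\cite{SWY}. The interaction of algebraic solitons has been studied on particular exact solutions~\cite{GLL,HHP}. The closest result of this kind is~\cite{ZHFP}. It treats the rational solutions of the Thirring model with one embedded eigenvalue of multiplicity $N$, and obtains their splitting into $N$ solitons under an assumption on the real roots of certain polynomials. We know of no model which covers both the exponential and the algebraic trains.

Several questions arise. Can the CTC be proved for the MNSE, and with what accuracy? What replaces it when $\nu r\lesssim1$? Is there one model for both cases?

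The purpose of this paper is to answer these questions for radiationless trains. The model which we obtain is the motion of the real poles of singular solutions of the defocusing NSE,
\begin{equation}\label{def}
iV_t+V_{xx}-2|V|^2V=0 .
\end{equation}
The view of such poles as interacting particles is due to Pogrebkov, Arkad'ev and co-workers~\cite{Pog,Ark}. Equation (\ref{def}) is also familiar as a small-amplitude limit of equations with algebraic solitons, although these solitons themselves are not small~\cite{HHP}. We shall see that they enter this limit as poles.

In Sec.~2 we write the $N$-soliton solutions of (\ref{mnse}) and (\ref{def}) in terms of the same data. In Sec.~3 we prove the main result, Theorem~\ref{main}, which locates the MNSE solitons at the poles of $V$ for all times. In Sec.~4 we derive the CTC from it with an error estimate. In Sec.~5 we describe the regimes which the CTC does not reach.

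\section{$N$-soliton solutions and singular solitons}

The substitution $u=(2\alpha)^{-1/2}e^{i(x/\alpha-t/2\alpha^2)}q(x-t/\alpha,t/2)$ turns (\ref{mnse}) into
\begin{equation}\label{dnls}
iq_t+q_{xx}+i(|q|^2q)_x=0 .
\end{equation}
From now on $x$ and $t$ are the arguments of $q$. The soliton with eigenvalue $\lambda=\mu+i\nu=|\lambda|e^{i\theta}$, $0\le\theta<\pi$, is $e^{i|\lambda|^2t}U_\lambda(x-2\mu t)$, where
\begin{equation}\label{U}
U_\lambda(\xi)=e^{i(\mu\xi+2\theta)}\frac{\bar G^2}{G},\qquad
G=\frac{\sqrt2\,\nu}{|\lambda|^{1/2}\sinh(\nu\xi+i\theta/2)} .
\end{equation}
In the notation of~\cite{GDY}, $\lambda=-4k^2/\alpha$ and $\theta=\pi-2s$. The value $\theta=0$ is understood as a limit and gives the algebraic soliton, for instance $U_1=\sqrt2e^{i\xi}(\xi+i/2)/(\xi-i/2)^2$.

Put $\br=1+|\xi|$. For $\frac12\le|\lambda|,|\lambda'|\le2$, with arguments bounded away from $\pi$, we have
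\begin{equation}\label{lip}
|U_\lambda(\xi)|\le C\br^{-1}e^{-\nu|\xi|/2},\qquad
|U_\lambda(\xi)-U_{\lambda'}(\xi)|\le C|\lambda-\lambda'| .
\end{equation}
The first bound follows from $|\sinh(\nu\xi+i\theta/2)|^2=\sinh^2\nu\xi+\sin^2(\theta/2)$. For the second, write
\[
G=\sqrt2|\lambda|^{-1/2}\big[(\xi+i\theta/2\nu)^{-1}+\nu\chi(\nu\xi+i\theta/2)\big],\qquad \chi(z)=1/\sinh z-1/z .
\]
The function $\theta/\nu$ is smooth and positive, and $\chi,\chi',z\chi'$ are bounded for $|\im z|\le\pi/2$. Hence $\nabla_\lambda G$ and $\xi G$ are bounded. It remains to note that $G\mapsto\bar G^2/G$ is Lipschitz.

For $N$ solitons we use matrix formulae of a known type~\cite{Sa,ADM,AEU}, together with the known embedding of (\ref{dnls}) in the AKNS system~\cite{KSS}. We verify them, because we need a form which includes multiple and real eigenvalues.

\subsection{The data and the poles}

The data are an $N\times N$ matrix $\Lambda$ with spectrum in $\im\lambda\ge0$, two cyclic vectors $a,b$ of $\Lambda$, and a Hermitian matrix $P$ with
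\begin{equation}\label{lyap}
\Lambda P-P\Lambda^\dagger=2i(bb^\dagger-aa^\dagger).
\end{equation}
They evolve according to
\begin{equation}\label{evol}
\begin{gathered}
a(x,t)=e^{i(\Lambda x-\Lambda^2t)/2}a,\qquad b(x,t)=e^{-i(\Lambda x-\Lambda^2t)/2}b,\\
P_x=aa^\dagger+bb^\dagger,\qquad P_t=-(\Lambda P_x+P_x\Lambda^\dagger).
\end{gathered}
\end{equation}
Both $aa^\dagger$ and $bb^\dagger$ solve $X_t=-(\Lambda X_x+X_x\Lambda^\dagger)$, so these equations are compatible. Differentiation shows that they preserve (\ref{lyap}). The solutions constructed below are invariant under a change of basis, $(\Lambda,a,b,P)\to(J\Lambda J^{-1},Ja,Jb,JPJ^\dagger)$.

Consider first a more general situation. Let a column $\tilde b$ and a row $d$ evolve like $b$ and $b^\dagger$, and let $S$ satisfy
\begin{equation}\label{S}
\Lambda S-S\Lambda^\dagger=2i(\tilde bd-aa^\dagger),\quad S_x=aa^\dagger+\tilde bd,\quad S_t=-(\Lambda S_x+S_x\Lambda^\dagger).
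\end{equation}
Where $S$ is invertible, put $g=dS^{-1}a$, $\tilde g=a^\dagger S^{-1}\tilde b$, $\rho=a^\dagger S^{-1}a$ and $\sigma=dS^{-1}\tilde b$. Indices $mn$ on these quantities will mean that $S^{-1}$ is replaced by $\Lambda^{\dagger m}S^{-1}\Lambda^n$. From $S^{-1}\Lambda-\Lambda^\dagger S^{-1}=2iS^{-1}(\tilde bd-aa^\dagger)S^{-1}$ we get
\begin{gather*}
\partial_xg_{mn}=ig_{m,n+1}-2g_{m0}\rho_{0n}=ig_{m+1,n}-2\sigma_{m0}g_{0n},\qquad \rho_x=\sigma_x=-2g\tilde g,\\
\rho_{01}-\rho_{10}=2i(g\tilde g-\rho^2),\qquad\sigma_{01}-\sigma_{10}=2i(\sigma^2-g\tilde g).
\end{gather*}
Averaging the two resulting expressions for $g_{xx}$, and differentiating $g$ in $t$, gives
\begin{align*}
g_{xx}&=-\tfrac12(g_{02}+g_{20})-ig(\rho_{01}+\sigma_{10})-(\rho+\sigma)g_x+4g^2\tilde g,\\
g_t&=-\tfrac i2(g_{02}+g_{20})+\rho g_{01}+\sigma g_{10}+g(\rho_{10}+\sigma_{01}).
\end{align*}
Therefore
\begin{equation}\label{akns}
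ig_t+g_{xx}=8g^2\tilde g .
\end{equation}
The choice $\tilde b=b$, $d=b^\dagger$, $S=P$ shows that
\begin{equation}\label{V}
V=2b^\dagger P^{-1}a
\end{equation}
solves (\ref{def}) wherever $\det P\ne0$.

For a vector $e\neq0$, the functions $e^\dagger a$ and $e^\dagger b$ are nonzero exponential polynomials in $x$, by cyclicity. The first is not square integrable at $-\infty$, and the second is not square integrable at $+\infty$. So $P$ increases strictly in $x$, from negative definite to positive definite. Its $j$-th largest eigenvalue vanishes at exactly one point $x_j(t)$. Thus at each time there are exactly $N$ real \emph{poles}
\[
x_1(t)\le\dots\le x_N(t).
\]
Suppose that $x_j$ differs from the other poles, and let $e$ span $\ker P(x_j)$. Equation (\ref{lyap}) gives $|e^\dagger a|=|e^\dagger b|=:\gamma$. If $\gamma$ were zero, it would also give $P\Lambda^\dagger e=0$. Then $e$ would be an eigenvector of $\Lambda^\dagger$ orthogonal to $a$, contrary to cyclicity. Hence $\gamma>0$ and
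\begin{equation}\label{res}
V=\frac{e^{i\varphi_j}}{x-x_j}+\cO(1),\qquad \gamma^2e^{i\varphi_j}=(b^\dagger e)(e^\dagger a).
\end{equation}
This defines the phases $\varphi_j(t)$.

\subsection{The MNSE solution with the same data}

Let $\Lambda$ have no eigenvalue in $(-\infty,0]$, and let $K=\Lambda^{1/2}$ be the principal root. The matrix
\[
R_b=\int_0^\infty e^{-Ks}bb^\dagger e^{-K^\dagger s}\,ds>0
\]
is the unique solution of $KR_b+R_bK^\dagger=bb^\dagger$. Define $R_a$ in the same way, and put
\begin{equation}\label{q}
S=P+2iR_b(K^\dagger)^{-1},\quad d=b^\dagger(K^\dagger)^{-1},\quad
q=2\sqrt2\,(dS^{-1}a)\,e^{4i\arg\det S}.
\end{equation}
By (\ref{lyap}) and uniqueness, $KP-PK^\dagger=2i(R_b-R_a)$. So $T=SK^\dagger$ satisfies $T-T^\dagger=2i(R_a+R_b)$, and $S$ is invertible for all real $x,t$.

Let us check that $q$ solves (\ref{dnls}). The identity $\Lambda R_b-R_b\Lambda^\dagger=Kbb^\dagger-bb^\dagger K^\dagger$ yields (\ref{S}) with $\tilde b=Kb=\Lambda d^\dagger$. Moreover $S-S^\dagger=2id^\dagger d$, and hence
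\[
S^{-1}\Lambda-\Lambda^\dagger(S^\dagger)^{-1}=-2iS^{-1}aa^\dagger(S^\dagger)^{-1}.
\]
These two relations give
\[
\bar g_{10}=\tilde g+2i\bar g\sigma,\qquad\im\sigma=-|g|^2,\qquad\sigma_{01}-\bar\sigma_{10}=-2ig\bar g_{10}.
\]
Since $g_{10}=-i(g_x+2\sigma g)$, we find $\tilde g=i\bar g_x-4|g|^2\bar g$. Then (\ref{akns}) says that $p=2\sqrt2g$ solves
\[
ip_t+p_{xx}-ip^2\bar p_x+\tfrac12|p|^4p=0 .
\]
Next, $(\ln\det S)_x=\rho+\sigma$ and $(\ln\det S)_t=-(\rho_{01}+\rho_{10}+\sigma_{01}+\sigma_{10})$. Taking traces in (\ref{S}) gives $\sigma-\rho=\im\tr\Lambda$ and $\sigma_{01}+\sigma_{10}-\rho_{01}-\rho_{10}=\im\tr\Lambda^2$. Thus $\Phi=4\arg\det S$ obeys
\[
\Phi_x=-|p|^2,\qquad\Phi_t=2\im(\bar pp_x)-\tfrac12|p|^4 .
\]
Substitution of $q=pe^{i\Phi}$ now gives (\ref{dnls}).

For diagonal $\Lambda$ with distinct nonreal eigenvalues, (\ref{q}) is the usual $N$-soliton solution with $4N$ real parameters $\lambda_m$ and $b_m/a_m$. For $N=1$ it is (\ref{U}). Finally, for $h>0$ and real $\mu$, the change
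\begin{equation}\label{cov}
(\Lambda,a,b,P)\to(\mu+h\Lambda,\sqrt h\,a,\sqrt h\,b,P)
\end{equation}
replaces $V$ by $he^{i(\mu x-\mu^2t)}V(h(x-2\mu t),h^2t)$. For $\mu=0$ it replaces $q$ by $\sqrt h\,q(hx,h^2t)$.

\section{$N$-soliton train interactions}

We assume that the eigenvalues of $\Lambda$ lie within distance $\epsilon$ of a point $\lambda_0=\mu_0+i\nu_0$. By scaling we may take $\lambda_0=e^{i\theta_0}$, so that the soliton core has width of order one. No relation between $\epsilon$, $\nu_0$ and the spacing is imposed.

\begin{theorem}\label{main}
Fix $N\ge2$ and $\theta_*<\pi$. There are positive constants $C,c,\epsilon_0,L_0$, depending only on $N$ and $\theta_*$, with the following property. Let $0\le\theta_0\le\theta_*$ and $\epsilon\le\epsilon_0$. For any real $x,t$, let $x_j(t)$ be a pole nearest to $x$, and put $L=\min_{n\ne j}|x-x_n(t)|$. If $L\ge L_0$, then
\begin{equation}\label{est}
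\Big|q(x,t)-e^{i[\varphi_j+4(j-1)\theta_0]}U_{\lambda_0}(x-x_j)\Big|\le C\Big(\epsilon+\frac{e^{-c\nu_0L}}L\Big).
\end{equation}
(If $x_j$ coincides with another pole, $\varphi_j$ is arbitrary.) In particular, at every time at which $r=\min_j(x_{j+1}-x_j)\ge2L_0$,
\begin{equation}\label{sum}
\sup_x\Big|q-\sum_{j=1}^Ne^{i[\varphi_j+4(j-1)\theta_0]}U_{\lambda_0}(x-x_j)\Big|\le C\Big(\epsilon+\frac{e^{-c\nu_0r}}r\Big).
\end{equation}
\end{theorem}

Estimate (\ref{sum}) follows from (\ref{est}) and (\ref{lip}), because $L\ge r/2$. To prove (\ref{est}) we fix $t$, put $\xi=x-x_j$, and distinguish two cases:
\[
\text{I: }\ \nu_0\le C_*(\epsilon+1/L),\qquad\qquad\text{II: }\ \nu_0>C_*(\epsilon+1/L).
\]
The large constant $C_*$ is fixed in Case II. Then $\epsilon_0$ and $1/L_0$ are chosen small. Note that $\nu_0\le\theta_0\le C\nu_0$.

\subsection{Case I: nearly algebraic solitons}

Put $h=\epsilon+\theta_0+2/L$ and $\ell=1/h$. The number $h$ is small and is bounded by the right-hand side of (\ref{est}). This is clear if $\nu_0L\le2C_*$, and otherwise $\nu_0$ and $1/L$ are both $\cO(\epsilon)$. By (\ref{lip}) it suffices to prove
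\begin{equation}\label{goalI}
q=e^{i\varphi_j}U_1(\xi)+\cO(h).
\end{equation}

Given a point $x_c$, choose the basis in which
\begin{equation}\label{norm}
\int_{x_c-\ell}^{x_c+\ell}(aa^\dagger+bb^\dagger)\,dx'=1 .
\end{equation}
The spectrum of $(\Lambda-1)/h$ lies in the unit disc. By the Cayley--Hamilton theorem, $e^{-ix'/2}e^\dagger a$ and $e^{ix'/2}e^\dagger b$, as functions of $X=h(x'-x_c)$, solve monic linear equations of order $N$ with bounded constant coefficients. On the solutions of such equations, the norm of $C^1[-1,1]$ and the $L^2$ norm on any fixed subinterval are uniformly equivalent. Indeed, each is equivalent to the norm of the Cauchy data, and the coefficients range over a compact set. Differentiation in $X$ amounts to applying $\pm i(\Lambda-1)/2h$ to $a$ and $b$. Hence (\ref{norm}) implies, for $|x'-x_c|\le\ell$ and $0<s\le1$,
\begin{equation}\label{bI}
\|\Lambda-1\|\le Ch,\quad\|a\|+\|b\|\le C\sqrt h,\quad\pm[P(x_c\pm s\ell)-P(x_c)]\ge c(s)>0 .
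\end{equation}
It follows that $K=1+\cO(h)$ and $R_b=\frac12bb^\dagger+\cO(h^2)$, so
\begin{equation}\label{SI}
S=P+ibb^\dagger+\cO(h^2).
\end{equation}
The last bound in (\ref{bI}) also shows that if $|x_n-x_c|\ge s\ell$, then the $n$-th eigenvalue of $P(x_c)$ has modulus at least $c(s)$.

Let $c_1\le1$ be a small constant. If $|\xi|\ge c_1\ell$, take $x_c=x$. Then $P^{-1}$ and $S^{-1}$ are bounded at $x$, so $q=\cO(h)$. Also $U_1(\xi)=\cO(h)$, and (\ref{goalI}) holds.

If $|\xi|<c_1\ell$, take $x_c=x_j$. The other poles are at least $\ell$ away. So $P(x_j)$ has a unit null vector $e$ and a bounded inverse on $e^\perp$. We claim that the number $\gamma$ in (\ref{res}) satisfies
\begin{equation}\label{gam}
ch\le\gamma^2\le Ch .
\end{equation}
The upper bound is in (\ref{bI}). For the lower bound, (\ref{lyap}) gives $\|P(x_j)\Lambda^\dagger e\|\le C\gamma\sqrt h$. Hence $e^\dagger\Lambda=\tilde\lambda e^\dagger+e'^\dagger$, with $\tilde\lambda=1+\cO(h)$ and $\|e'\|\le C\gamma\sqrt h$. Then $(e^\dagger a)_x=\frac i2\tilde\lambda e^\dagger a+\cO(\gamma h)$, and so $|e^\dagger a|\le C\gamma$ on the whole interval. The same holds for $e^\dagger b$. Now (\ref{norm}) gives $1\le C\ell\gamma^2$, which proves (\ref{gam}).

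By (\ref{bI}),
\[
a(x)=e^{i\xi/2}a(x_j)+\cO(h^{3/2}|\xi|),\qquad b(x)=e^{-i\xi/2}b(x_j)+\cO(h^{3/2}|\xi|).
\]
Integrate $P_x$, use (\ref{SI}), and split $S(x)$ according to $\mathbb Ce\oplus e^\perp$:
\[
S=\begin{pmatrix}\gamma^2(2\xi+i)+\cO(h^2\br^2)&\cO(h\br)\\ \cO(h\br)&P(x_j)|_{e^\perp}+\cO(h\br)\end{pmatrix}.
\]
For small $c_1$ and $h$ the lower block has a bounded inverse, and its determinant is a real number times $1+\cO(h\br)$. By (\ref{gam}), its Schur complement is $\gamma^2(2\xi+i)[1+\cO(h\br)]$. Block inversion and (\ref{res}) give
\[
g=\frac{e^{i(\varphi_j+\xi)}}{2\xi+i}+\cO(h),\qquad\arg\det S=\arg(2\xi+i)+\cO(h\br)\pmod\pi .
\]
Inserting this in (\ref{q}) proves (\ref{goalI}).

\subsection{Exact equations for the soliton parameters}

In this subsection we assume only that $|\lambda_0|=1$, $\nu_0>0$ and $\epsilon\le\nu_0/16$. The matrices
\[
A=\int_x^\infty aa^\dagger dx',\qquad B=\int_{-\infty}^xbb^\dagger dx'
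\]
are then positive definite, and they are the unique solutions of
\begin{equation}\label{AB}
\Lambda A-A\Lambda^\dagger=2iaa^\dagger,\qquad\Lambda B-B\Lambda^\dagger=2ibb^\dagger .
\end{equation}
Hence $P=B-A$. Similarly $KB-BK^\dagger=2iR_b$, so $T=KB-AK^\dagger$.

At each point $(x,t)$ choose a basis in which
\[
B=e^Y,\qquad A=e^{-Y},\qquad Y=\diag(y_1\ge\dots\ge y_N).
\]
This is the balanced basis of control theory~\cite{Mo}. The use of eigenvalues as soliton coordinates is in the spirit of~\cite{RS}. Put $\nu_m=\im\Lambda_{mm}$. Equations (\ref{AB}) are equivalent, when the $y_m$ are distinct, to
\begin{equation}\label{Lmn}
|a_m|^2e^{y_m}=|b_m|^2e^{-y_m}=\nu_m,\qquad
\Lambda_{mn}=i\,\frac{a_m\bar a_ne^{y_m}-b_m\bar b_ne^{-y_m}}{\sinh(y_m-y_n)}\quad(m\ne n).
\end{equation}
The first relation always holds. When $\nu_m>0$ we write $b_m/a_m=e^{z_m}$ with $z_m=y_m-i\phi_m$. Then $V=\sum_m\nu_me^{i\phi_m}/\sinh y_m$ and $y_m(x_m)=0$.

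We need three facts about these variables.

\medskip\noindent{\bf i) Size of the matrix elements.} The matrix $\Lambda_B=e^{-Y/2}\Lambda e^{Y/2}$ has a nonnegative imaginary part of rank one, with trace at most $2N\nu_0$. Bringing it to triangular form by a unitary matrix gives $\|\Lambda_B-\lambda_0\|\le C\nu_0$. The same holds for $\Lambda_A=e^{Y/2}\Lambda e^{-Y/2}$. Let $F(\lambda)$ be $\lambda$, $\lambda^2$ or $\lambda^{1/2}$. Cauchy's formula on a fixed circle about $\lambda_0$ bounds $F(\Lambda_A)-F(\lambda_0)$ and $F(\Lambda_B)-F(\lambda_0)$ by $C\nu_0$. Combining the two bounds, we get
\begin{equation}\label{ent}
\big|[F(\Lambda)-F(\lambda_0)]_{mn}\big|\le C\nu_0e^{-|y_m-y_n|/2}.
\end{equation}

\noindent{\bf ii) Growth of $y_n$.} The triangular forms also bound $e^{is(\Lambda_{A}-\lambda_0)/2}$ and $e^{is(\Lambda_{B}-\lambda_0)/2}$ by $C(1+\nu_0|s|)^{N-1}e^{\epsilon|s|/2}$ for all real $s$. Thus $B(x+s)$ and $A(x+s)$ are comparable, as quadratic forms, with $e^{\nu_0s}B(x)$ and $e^{-\nu_0s}A(x)$, up to the square of this factor. The numbers $e^{2y_n}$ are the eigenvalues of $B$ relative to $A$. So the minimax principle gives
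\begin{equation}\label{grow}
|y_n(x+s)-y_n(x)-\nu_0s|\le\epsilon|s|+C\ln(2+\nu_0|s|).
\end{equation}

\noindent{\bf iii) Equations of motion.} Let $\partial=\partial_x$ and $H=-i\Lambda$, or let $\partial=\partial_t$ and $H=i\Lambda^2$. By Rellich's theorem on analytic Hermitian families~\cite{Ka}, the balanced basis can be chosen analytic in either variable, up to relabelling at crossings of the $y_n$. In this moving basis, for some matrix $\Xi$,
\[
\partial b=\tfrac12(\Xi+H)b,\qquad\partial a=\tfrac12(\Xi-H)a,\qquad\partial\Lambda=\tfrac12[\Xi,\Lambda].
\]
Also $2\partial B=(\Xi+H)B+B(\Xi+H)^\dagger$, and the same holds for $A$ with $\Xi-H$. The requirement $B=A^{-1}=e^Y$ gives $\partial y_m=\re H_{mm}$ and, for $y_m\ne y_n$,
\begin{equation}\label{Xi}
(\Xi\pm H)_{mn}=\frac{H_{mn}e^{\pm(y_m-y_n)}+\bar H_{nm}}{\sinh(y_m-y_n)} .
\end{equation}
Consequently
\begin{align}
\partial z_m&=H_{mm}+\frac12\sum_{n\ne m}\Big[(\Xi+H)_{mn}\frac{b_n}{b_m}-(\Xi-H)_{mn}\frac{a_n}{a_m}\Big],\nonumber\\
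\partial\Lambda_{mm}&=\frac12\sum_{n\ne m}(\Xi_{mn}\Lambda_{nm}-\Lambda_{mn}\Xi_{nm}).\label{KSex}
\end{align}
This is an exact counterpart of the Karpman--Solov'ev system. Suppose that $\nu_m\ge\nu_0/2$ and $|y_m-y_n|\ge D\ge1$ for all $n\ne m$. Then (\ref{Lmn}), (\ref{ent}) and (\ref{Xi}) give
\begin{equation}\label{mod}
\partial y_m=\re H_{mm},\quad\partial z_m=H_{mm}+\cO(\nu_0e^{-D}),\quad\partial\Lambda_{mm}=\cO(\nu_0^2e^{-D}).
\end{equation}
Since $\partial_xy_m=\nu_m$, comparison with (\ref{res}) shows that $\phi_m(x_m)=\varphi_m$ in this situation.

\subsection{Case II: exponential solitons}

Write $\omega=e^{-c\nu_0L}$, where $c>0$ may decrease finitely many times. Powers of $\nu_0L$ are absorbed in $\omega$. Put $\eta=\epsilon+\nu_0\omega$ and $\kappa_0=\lambda_0^{1/2}$. For large $C_*$, both $\omega$ and $\eta/\nu_0$ are small. Since $\nu_0\omega\le Ce^{-c\nu_0L/2}/L$, it suffices to prove (\ref{est}) with the error $\cO(\eta)$.

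By (\ref{grow}),
\[
|y_n(x')-\nu_0(x'-x_n)|\le\tfrac18\nu_0|x'-x_n|+C .
\]
If $|\xi|\ge L/8$, then all $|y_n(x)|\ge\nu_0L/16$. We then split the indices into two blocks, $+$ and $-$, according to the sign of $y_n$. If $|\xi|<L/8$, then at all points between $x$ and $x_j$ we have $|y_n|,|y_n-y_j|\ge\nu_0L/2$ for $n\ne j$. We then use three blocks: $+=\{n<j\}$, $\{j\}$ and $-=\{n>j\}$.

In both situations, (\ref{ent}) shows that $(\Lambda-\lambda_0)/\nu_0$ and $(K-\kappa_0)/\nu_0$ are bounded and block diagonal up to $\cO(\omega)$. Dropping the off-diagonal blocks changes their characteristic polynomials by $\cO(\omega)$, and their eigenvalues by $\cO(\omega^{1/N})$. Therefore
\begin{equation}\label{blocks}
\text{the diagonal blocks of $\Lambda$ and $K$ have eigenvalues $\lambda_0+\cO(\eta)$ and $\kappa_0+\cO(\eta)$.}
\end{equation}
In particular, the blocks $K_{++}$ and $K_{--}$ have bounded inverses.

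Put $E_\pm=\diag e^{-\max(\pm y_n,0)}$ and
\[
\hat T=E_-TE_+=E_-KE_--E_+K^\dagger E_+ .
\]
Then $g=b^\dagger T^{-1}a=(E_+b)^\dagger\hat T^{-1}(E_-a)$. The $n$-th components of $E_+b$ and $E_-a$ have modulus $\sqrt{\nu_n}\,e^{-|y_n|/2}$. The off-diagonal blocks of $\hat T$ are $\cO(\nu_0\omega)$. Using $K=1+\cO(\nu_0)$, we find
\begin{equation}\label{Tpm}
\hat T_{++}=(1-E_+^2)K_{++}+\cO(\nu_0\omega),\quad\hat T_{--}=-(1-E_-^2)K_{--}^\dagger+\cO(\nu_0\omega),
\end{equation}
where $E_\pm=\cO(\omega)$ on the blocks concerned.

If $|\xi|\ge L/8$, it follows that $\hat T^{-1}$ is bounded and $q=\cO(\nu_0\omega)$. Also $U_{\lambda_0}(\xi)=\cO(\nu_0\omega)$ by (\ref{lip}). So (\ref{est}) holds.

Let now $|\xi|<L/8$. We have
\[
\hat T_{jj}=e^{-|y_j|}\Delta,\qquad\Delta=K_{jj}e^{y_j}-\bar K_{jj}e^{-y_j},
\]
and $|\hat T_{jj}|\ge\im K_{jj}\ge c\nu_0$ by (\ref{blocks}). The Schur complement of the other blocks is $\hat T_{jj}+\cO(\nu_0^2\omega)=\hat T_{jj}[1+\cO(\nu_0\omega)]$. Block inversion gives
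\begin{equation}\label{gII}
g=\nu_je^{i\phi_j}/\Delta+\cO(\nu_0\omega).
\end{equation}
Further, $\arg\det S=\arg\det\hat T+\arg\det K$. In this sum the contributions of $K_{--}$ cancel, by (\ref{Tpm}). Hence, modulo $\pi$,
\begin{equation}\label{argII}
\begin{split}
\arg\det S&=2\arg\det K_{++}+\arg(K_{jj}\Delta)+\cO(\nu_0\omega)\\
&=(j-1)\theta_0+\arg(K_{jj}\Delta)+\cO(\eta).
\end{split}
\end{equation}

It remains to freeze the parameters. Let $\lambda_*=\mu_*+i\nu_*=\kappa_*^2$ be the value of $\Lambda_{jj}$ at $x_j$. Integrating (\ref{mod}) from $x_j$ to $x$ gives
\begin{gather*}
\Lambda_{jj}=\lambda_*+\cO(\nu_0^2\omega|\xi|),\qquad y_j=\nu_*\xi+\cO(\nu_0^2\omega\xi^2),\\
\phi_j=\varphi_j+\mu_*\xi+\cO(\nu_0\omega|\xi|).
\end{gather*}
The $jj$ element of $K^2=\Lambda$ gives $K_{jj}=\kappa_*+\cO(\nu_0^2\omega\br)$. Put $\Delta_*=\kappa_*e^{\nu_*\xi}-\bar\kappa_*e^{-\nu_*\xi}$. Then
\[
|\Delta-\Delta_*|\le C\nu_0^2\omega\br^2\cosh\nu_*\xi,\qquad|\Delta_*|\ge c\min(1,\nu_0\br)\cosh\nu_*\xi .
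\]
Thus $\Delta$, $\nu_j$, $K_{jj}$ and $e^{i\phi_j}$ equal their frozen values up to factors $1+\cO(\nu_0\omega\br)$. On the other hand, (\ref{U}) can be written as
\[
U_{\lambda_*}(\xi)=2\sqrt2\,\nu_*e^{i\mu_*\xi}\Delta_*^{-1}e^{4i\arg(\kappa_*\Delta_*)},
\]
and this is $\cO(\br^{-1})$. So (\ref{gII}) and (\ref{argII}) give
\[
q=e^{i[\varphi_j+4(j-1)\theta_0]}U_{\lambda_*}(\xi)+\cO(\eta).
\]
Finally $\lambda_*=\lambda_0+\cO(\eta)$ by (\ref{blocks}), and (\ref{lip}) completes the proof of Theorem~\ref{main}.

\section{The complex Toda chain as the dilute limit}

Let $\nu_0>0$, and let $\delta$ be a small parameter. Put $l=\ln(1/\delta)$. We consider trains with spacing close to $2l/\nu_0$, and introduce
\begin{equation}\label{W}
W_j(t)=2jl-\nu_0(x_j-2\mu_0t)-i\big[\varphi_j-\mu_0x_j+(\mu_0^2-\nu_0^2)t+\pi j\big],
\end{equation}
with $\varphi_j$ continuous in $t$. These will be compared with a solution of the CTC,
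\begin{equation}\label{ctc}
\frac{d^2Q_j}{d\tau^2}=e^{Q_{j+1}-Q_j}-e^{Q_j-Q_{j-1}},\qquad\tau=4\nu_0^2\delta t ,
\end{equation}
where the terms containing $Q_0$ and $Q_{N+1}$ are omitted.

\begin{theorem}\label{toda}
Fix $N$ and $C_0$, and let $\epsilon\le C_0\nu_0\delta$. Let $Q$ solve (\ref{ctc}) with
\[
Q_j(0)=W_j(0),\qquad Q_j'(0)=-(\Lambda_{jj}-\lambda_0)/(2\nu_0\delta),
\]
where $\Lambda_{jj}$ is taken in the balanced basis at $x=t=0$. Suppose that $|Q_j(\tau)|\le C_0$ for $0\le\tau\le\tau_*\le C_0$. Then, for small $\delta$,
\[
|W_j(t)-Q_j(4\nu_0^2\delta t)|\le C\delta\ln(1/\delta),\qquad0\le t\le\tau_*/(4\nu_0^2\delta).
\]
The constant $C$ and the threshold for $\delta$ depend only on $N$ and $C_0$.
\end{theorem}

The statement concerns only $V$, so by (\ref{cov}) we may take $\lambda_0=i$. First we relate the poles to the balanced variables at $x=0$. Suppose that at a given time either all $x_j-2jl$ or all $y_j(0,t)+2jl$ are bounded. By (\ref{grow}),
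\[
y_j(x)=x-2jl+\cO(\ln l)\qquad\text{for }|x|\le3Nl .
\]
By (\ref{ent}), the off-diagonal elements of $\Lambda$ are then $\cO(\delta l^C)$. Each connected union of Gershgorin discs contains an eigenvalue, so $\Lambda_{jj}=i+\cO(\delta l^C)$. Since $\partial_xy_j=\im\Lambda_{jj}$, this improves the estimate to $y_j=x-2jl+\cO(1)$. Repeating the argument, we get
\begin{equation}\label{small}
\Lambda_{jj}=i+\cO(\delta),\qquad\Lambda_{mn}=\cO(\delta^{|m-n|})\quad(m\ne n).
\end{equation}
Now (\ref{mod}) gives $\partial_xz_j=1+\cO(\delta)$. Integrating up to the pole, where $z_j=-i\varphi_j$, we obtain
\begin{equation}\label{wW}
w_j(t):=z_j(0,t)+it+2jl-i\pi j=W_j(t)+\cO(\delta l).
\end{equation}

Next we follow $w_j$ in time, as long as $|w_j-Q_j|\le1$. By (\ref{small}),
\[
H=i\Lambda^2=-i-2(\Lambda-i)+\cO(\delta^2).
\]
Put $\zeta_j=-(\Lambda_{jj}-i)/2\delta$. Then (\ref{mod}) gives $dw_j/d\tau=\zeta_j+\cO(\delta)$. From (\ref{Xi}) and (\ref{Lmn}) we find
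\begin{gather*}
\Xi_{j,j+1}=-2\Lambda_{j,j+1}+\cO(\delta^2),\qquad\Xi_{j+1,j}=2\Lambda_{j+1,j}+\cO(\delta^2),\\
\Lambda_{j,j+1}\Lambda_{j+1,j}=-4e^{z_{j+1}-z_j}[1+\cO(\delta)]=4\delta^2e^{w_{j+1}-w_j}+\cO(\delta^3).
\end{gather*}
The more distant neighbors contribute $\cO(\delta^3)$ to (\ref{KSex}). Hence
\[
\frac{d\zeta_j}{d\tau}=e^{w_{j+1}-w_j}-e^{w_j-w_{j-1}}+\cO(\delta).
\]
The initial values of $(w,\zeta)$ and $(Q,Q')$ differ by $\cO(\delta l)$. Gronwall's inequality gives $w_j-Q_j=\cO(\delta l)$, so the condition $|w_j-Q_j|\le1$ persists up to $\tau_*$. Together with (\ref{wW}), this proves Theorem~\ref{toda}.

All initial values of the CTC occur in this way, up to $\cO(\delta l)$. Indeed, given bounded $w_j$ and $\zeta_j$, formulae (\ref{Lmn}) define $a$, $b$ and $\Lambda$ satisfying (\ref{AB}), with spectrum within $\cO(\delta)$ of $i$. The positivity of $A$ and $B$ implies that $a$ and $b$ are cyclic.

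By Theorem~\ref{main}, the phase of the $j$-th MNSE soliton is $\varphi_j+4(j-1)\theta_0$, and $4\theta_0=-8s$ modulo $2\pi$. Written in terms of these phases, (\ref{W}) contains the cumulative shift of $8s$ per soliton found in~\cite{GDY}. Thus the two theorems prove the CTC of that paper for radiationless trains.

\section{Dynamical regimes beyond the Toda chain}

\subsection{Arbitrary $N$}

Take any solution (\ref{V}), with poles $X_j(t)$ and phases $\Phi_j(t)$. Apply (\ref{cov}) with $\mu=1$ and small $h$, and use Theorem~\ref{main} with $\lambda_0=1$ and $\epsilon=\cO(h)$. We obtain an MNSE solution with
\begin{equation}\label{alg}
q=\sum_{j=1}^Ne^{i[\Phi_j(h^2t)+x_j-t]}U_1(x-x_j)+\cO\Big(h+\frac hR\Big),\qquad x_j=2t+\frac{X_j(h^2t)}h .
\end{equation}
Here $R$ is the smallest distance between the $X_j(h^2t)$, and the estimate holds whenever $R\ge2L_0h$. So \emph{every} motion of the poles of (\ref{V}) is realized by a train of MNSE solitons of nearly algebraic shape. The natural scales are a spacing $r\sim1/h$ and an interaction time $r^2$. In the Toda regime the interaction time is $\nu_0^{-2}e^{\nu_0r/2}$.

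The poles are defined for all $t$, and Theorem~\ref{main} makes no assumption on the earlier history of the train. Hence (\ref{sum}) and (\ref{alg}) hold again after any collision, with the same constants. During a collision, (\ref{est}) still describes the solitons which stay away from the others.

\subsection{$N=2$ case}

Let $\Lambda=\diag(\lambda_0+v,\lambda_0-v)$ with $v>0$. At $x=t=0$ take $a=(e^{i\Gamma/2},1)^T$ and $b=\bar a$. With $X=x-2\mu_0t$, we get from (\ref{lyap})
\begin{gather*}
P_{11}=\frac{2\sinh\nu_0(X-2vt)}{\nu_0},\qquad P_{22}=\frac{2\sinh\nu_0(X+2vt)}{\nu_0},\\
|P_{12}|^2=\frac{2[\cosh2\nu_0X-\cos(2vX+\Gamma)]}{v^2+\nu_0^2}.
\end{gather*}
For $\nu_0=0$ the limits of these expressions also define admissible data. The equation $\det P=0$ for the soliton positions becomes
\begin{equation}\label{two}
\frac{\sinh^2\nu_0X}{\nu_0^2}-\frac{\sin^2(vX+\Gamma/2)}{v^2}=(v^2+\nu_0^2)\frac{\sinh^22\nu_0vt}{\nu_0^2v^2}.
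\end{equation}

For $\Gamma=\pi$ this equation is even in $X$ and in $t$. It describes two equal solitons which are at relative rest at $t=0$, at a distance $r_0$. They then recede with final velocities $\pm2v$ relative to their center. Setting $t=0$ gives
\begin{equation}\label{law}
v\,\frac{\sinh(\nu_0r_0/2)}{\nu_0}=\cos\frac{vr_0}2 .
\end{equation}
For each $r_0>0$ this has one root $v\in(0,\pi/r_0)$. The distance never falls below $r_0$, so for large $r_0$ Theorem~\ref{main} applies at all times, with error $\cO(1/r_0)$.

Let us compare (\ref{law}) with the CTC. For two equal solitons starting from rest, energy conservation in (\ref{ctc}) gives $v\le v_{\rm T}=2\nu_0e^{-\nu_0r_0/2}$, with equality in the purely repulsive case. Equation (\ref{law}) gives
\[
\frac v{v_{\rm T}}=\frac{\cos(vr_0/2)}{1-e^{-\nu_0r_0}} .
\]
This ratio tends to $1$ as $\nu_0r_0\to\infty$. As $\nu_0r_0\to0$ it tends to infinity, and $vr_0/2$ tends to the root $0.739\ldots$ of $w=\cos w$. Thus the CTC can underestimate the final velocity by an arbitrarily large factor, even for solitons which are arbitrarily far apart.

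For $\Gamma=0$ the two poles collide at $t=0$. If $\nu_0=0$, then (\ref{two}) gives $X^4=12t^2[1+\cO(v^2X^2)]$ while $v|X|\ll1$. This is the $\sqrt{|t|}$ law known for algebraic double solitons~\cite{GLL,HHP}. It crosses over to free motion, $X\simeq\pm2vt$, at $|t|\sim v^{-2}$.

\section{Conclusions}

We have proved that radiationless MNSE soliton trains are governed by one model, the real poles of singular solutions of the defocusing NSE. It requires only that the eigenvalues be close and that the soliton cores be separated, and its error does not grow with time. The CTC of~\cite{GDY} is its limit for $\nu_0r\gg1$, where we obtained the accuracy $\delta\ln(1/\delta)$ on the interaction time scale. The universality of the CTC does not extend to $\nu_0r\lesssim1$, as the two-soliton law (\ref{law}) shows.

Our theorems concern the exact $N$-soliton solutions, including those with multiple and embedded eigenvalues. They do not estimate the radiation emitted by other initial data, such as a plain sum of $N$ pulses. The constants depend on $N$, and we have not followed them into the NSE limit $\theta_0\to\pi$. It is natural to expect that weak long-wave radiation can be included by passing to singular solutions of (\ref{def}) with a continuous spectrum~\cite{Ark}. This question, and the effect of Raman scattering and third-order dispersion on nearly algebraic trains, remain open.

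\end{document}
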